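# A short proof of existence, stability and asymptotics for concentrated vortex pairs with prescribed impulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of G. Wang's theorem on concentrated traveling vortex pairs with prescribed impulse. We also prove the existence and stability statements that Wang takes from Burton. The proof rests on one elementary inequality: the mass of a near-maximizer outside some disc of fixed radius is bounded by its energy deficit, uniformly in the impulse. This replaces both Burton's concentration-compactness argument and Wang's a priori estimates for the vortex core.

## 1. Introduction

### The theorem

Let $\Pi=\{x\in\mathbb R^2:x_2>0\}$, $\bar y=(y_1,-y_2)$ and $\nabla^\perp=(\partial_2,-\partial_1)$. Functions on $\Pi$ are extended by zero. Fix $2<p<\infty$ and put
$$
\mathcal Gv(x)=\frac1{2\pi}\int_\Pi\ln\frac{|x-\bar y|}{|x-y|}\,v(y)\,dy,\qquad
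E(v)=\frac12\int v\,\mathcal Gv,\qquad I(v)=\int x_2v,
$$
$$
\|v\|_{\mathfrak X}=|I(v)|+\|v\|_1+\|v\|_p .
$$
An *$L^p$-regular solution* is a distributional solution $\omega\in C([0,\infty);L^1\cap L^p(\Pi))$ of
$$\partial_t\omega+\nabla^\perp\mathcal G\omega\cdot\nabla\omega=0$$
that conserves $E$ and $I$.

Let $\varrho\in L^p(\mathbb R^2)$ be nonnegative and radially nonincreasing, with support $\overline{B_r(0)}$ and integral $\kappa>0$. Fix $i_0>0$. Let $\Gamma_\varepsilon$ be the set of maximizers of $E$ among the rearrangements $v\ge0$ of $\varepsilon^{-2}\varrho(\cdot/\varepsilon)$ on $\Pi$ with $I(v)=i_0$.

**Theorem** (Wang [13, Theorem 1.2]). *There is $\varepsilon_0=\varepsilon_0(\varrho,i_0)>0$ such that the following hold for $0<\varepsilon<\varepsilon_0$.*

1. *$\Gamma_\varepsilon\ne\varnothing$.*
2. *Every $\zeta\in\Gamma_\varepsilon$ has bounded support and is Steiner-symmetric about some line $x_1=c$.*
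3. *For every $\zeta\in\Gamma_\varepsilon$ there are $\lambda_\zeta>0$ and a nondecreasing $f_\zeta:\mathbb R\to\mathbb R\cup\{\pm\infty\}$ with $\zeta=f_\zeta(\mathcal G\zeta-\lambda_\zeta x_2)$ a.e. in $\Pi$. Moreover, $\zeta=0$ a.e. on $\{\mathcal G\zeta-\lambda_\zeta x_2\le0\}$.*
4. *$\zeta(x_1-\lambda_\zeta t,x_2)$ is an $L^p$-regular solution, so its odd extension in $x_2$ is a traveling vortex pair.*
5. *For every $\eta>0$ there is $\delta>0$ with the following property. If $\omega$ is an $L^p$-regular solution, $\omega(0)\ge0$ has bounded support, and $\operatorname{dist}_{\mathfrak X}(\omega(0),\Gamma_\varepsilon)<\delta$, then $\operatorname{dist}_{\mathfrak X}(\omega(t),\Gamma_\varepsilon)<\eta$ for all $t\ge0$.*
6. *For every $\zeta\in\Gamma_\varepsilon$, the set $\{\zeta>0\}$ has, up to a null set, diameter at most $C(\varrho,i_0)\,\varepsilon$.*
7. *$\lambda_\zeta\to\kappa^2/(4\pi i_0)$ as $\varepsilon\to0$, uniformly over $\zeta\in\Gamma_\varepsilon$.*
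8. *With $\hat x=(0,i_0/\kappa)$, we have $\varepsilon^2\zeta(\varepsilon\,\cdot+\hat x)\to\varrho$ in $L^p(\mathbb R^2)$ as $\varepsilon\to0$, uniformly over $\zeta\in\Gamma_\varepsilon$ with $\int x_1\zeta=0$.*

### Previous work

The only proof of the whole theorem that I know has two parts.

Items (1)–(5) are rescaled results of Burton [3, 5]. He relaxes the problem to the weak closure of the rearrangement class on $\Pi$. He then applies concentration-compactness, using subsidiary variational problems to exclude dichotomy.

Items (6)–(8) are due to Wang [13]. He bounds the energy of the core and uses a Pohozaev identity to bound the speed. Two decay estimates from [5] then give polynomial bounds on the core in each direction. A further argument improves these to a uniform bound, after which Turkington's method [12] gives (6). Item (7) needs a separate formula for the speed, and (8) uses a lemma of Burchard and Guo.

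Later work proves uniqueness in particular settings: concentrated patches [7], and an energy–enstrophy problem at large impulse [1]. These results do not cover a general rearrangement class.

### What is new

The contribution is the proof, which uses no result of [3], [5] or [13]. It has three ingredients.

* The one-line kernel bound (2.4) charges the unbounded reflected part of the Green function to the impulse. No preliminary bound on the core or the speed is needed.
* Moving distant vorticity next to the core gains more energy than it costs to restore the impulse by a vertical translation. This gives Proposition 2, which yields both the diameter bound and the tightness needed for existence and stability.
* Restoring the impulse in the same way in the first variation produces the speed explicitly. Item (7) is then a Taylor expansion.

The proof also gives slightly more than stated. The constants $\varepsilon_0$ and $C$ are explicit, and the error in (7) is $O(\varepsilon^2)$. In (5), bounded support is unnecessary, and the conclusion also controls $\int x_2|\omega(t)-\zeta|$.

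Several ideas are borrowed. Locating the core by a disc that carries more than half the mass goes back to Turkington [12]. Burton [5, Lemma 8] moves vorticity downward to confine maximizing sequences to a strip that depends on the impulse. Meyer [10] bounds distant mass by the energy deficit for bounded vorticity in the whole plane. Step 2 of Proposition 3 is a version of an argument of Burton [4]. The transported comparison function in Section 6 is the "follower" used in [6].

## 2. Normalization and tools

Replace $v$ by $(r\varepsilon)^2\kappa^{-1}v(r\varepsilon\,\cdot)$. The profile becomes $\rho=r^2\kappa^{-1}\varrho(r\,\cdot)$, which has mass $1$ and support $\overline{B_1(0)}$. The prescribed impulse becomes
$$h=\frac{i_0}{\kappa r\varepsilon}.$$
The energy and each term of $\|\cdot\|_{\mathfrak X}$ are multiplied by constants. After rescaling time, $L^p$-regular solutions are mapped to $L^p$-regular solutions. We work in these variables from now on.

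Let $\mathcal R$ be the set of rearrangements of $\rho$ on $\Pi$, and write
$$
g(x,y)=\ln\frac{|x-\bar y|}{|x-y|}>0,\qquad \psi_v=2\pi\mathcal Gv,\qquad Q(v)=\int v\psi_v=4\pi E(v).
$$
Let $M=\sup\{Q(v):v\in\mathcal R,\ I(v)=h\}$, and let $\Gamma$ be the set of maximizers. Put
$$
A=\int\frac{\rho(y)}{|y|}\,dy\in[1,\infty),\qquad \ell=2e^{10A+24},\qquad h_0=e^{12A\ell+5}.
$$
**We assume throughout that $h>h_0$**, that is, we take $\varepsilon_0=i_0/(\kappa rh_0)$. In particular $h>12\ell$. Testing with $\rho(\cdot-he_2)$ gives
$$M\ge\ln(h-1)\ge\ln h-1. \tag{2.1}$$

### Classical tools

Write $u^\#$ for the right-continuous decreasing rearrangement of $u$ on $[0,\infty)$, and $u^*$ for its symmetric decreasing rearrangement. For a bounded open $\Omega\subset\mathbb R^2$, let $\mathcal R(\Omega)$ be the set of rearrangements of $\rho$ that vanish outside $\Omega$. Let $\mathcal W(\Omega)$ be its weak closure in $L^p$.

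**(T1)** $\mathcal W(\Omega)$ is convex [2].

**(T2)** If $\Psi\ge0$ is measurable on a set $\Omega$ of finite measure, then $\Psi=\Psi^\#\circ\sigma$ a.e. for some measure-preserving $\sigma:\Omega\to(0,|\Omega|)$ [11].

**(T3)** Let $K>0$ be a strictly decreasing function of $|x|$ on $\mathbb R^d$, and let $u,v\ge0$ be integrable and nonzero. Then
$$\iint u(x)K(x-y)v(y)\le\iint u^*(x)K(x-y)v^*(y).$$
If the two sides are finite and equal, then $u$ and $v$ are translates of $u^*$ and $v^*$ by the same vector [9, Theorems 3.7 and 3.9].

**(T4)** Let $U$ be a divergence-free field on $\mathbb R^2$ with $\|U(t)\|_\infty+\|\nabla U(t)\|_2$ locally bounded on $[0,\infty)$. For each $z_0\in L^2$, the equation $\partial_tz+U\cdot\nabla z=0$ has a unique solution in $L^\infty_{\rm loc}([0,\infty);L^2)$ with datum $z_0$. This solution is continuous into $L^2$, and $z(t)$ is equimeasurable with $z_0$ for all $t$ [8, Section II].

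### Elementary estimates

Every $u\in\mathcal R\cup\mathcal W(\Omega)$ is nonnegative and has mass $1$. For all measurable $S$ and all $x$, it satisfies
$$
\|u\|_2\le\|\rho\|_2,\qquad \int_Su\le\int_0^{|S|}\rho^\#,\qquad \int\frac{u(y)}{|x-y|}\,dy\le A. \tag{2.2}
$$
For rearrangements this follows from the Hardy–Littlewood inequality, and the bounds pass to weak limits.

For $v\in L^1\cap L^p(\Pi)$, the function $\psi_v$ lies in $W^{2,p}_{\rm loc}$, vanishes on $\partial\Pi$ and solves $-\Delta\psi_v=2\pi v$. Since $|x-\bar y|\ge|x-y|$,
$$
|\nabla\psi_v(x)|\le2\int\frac{|v(y)|}{|x-y|}\,dy\le C_p(\|v\|_1+\|v\|_p). \tag{2.3}
$$
In particular, $|\nabla\psi_v|\le 2A$ whenever $v$ satisfies (2.2). If $v$ has bounded support, then $\psi_v\to0$ at infinity.

From $|x-\bar y|\le|x-y|+2y_2$ and $1+st\le(1+s)(1+t)$ for $s,t\ge0$, we get the key bound
$$
g(x,y)\le\ln\Big(1+\frac{2y_2}{|x-y|}\Big)\le\frac{2y_2}{h}+\ln\Big(1+\frac h{|x-y|}\Big). \tag{2.4}
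$$
It gives $\|\psi_v\|_\infty\le C_{h,p}\|v\|_{\mathfrak X}$ for $v\ge0$. Hence $M<\infty$, and for $u,v\ge0$,
$$
|Q(u)-Q(v)|=\Big|\int(u-v)(\psi_u+\psi_v)\Big|\le C_{h,p}\big(\|u\|_{\mathfrak X}+\|v\|_{\mathfrak X}\big)\|u-v\|_1. \tag{2.5}
$$

We have $Q(u)=\frac1{2\pi}\int|\nabla\psi_u|^2\ge0$ for signed $u\in L^p$ of bounded support. By truncation, $Q(u)\ge 0$ whenever $u\in L^p$ and $Q(|u|)<\infty$. Finally, $g$ is square integrable on bounded sets. So $Q$ is continuous along weakly convergent sequences in $L^p$ with uniformly bounded supports.

### Vertical translations

Let $\tau_sv=v(\cdot-se_2)$. If $v$ has mass $1$ and both $v$ and $\tau_sv$ vanish outside $\Pi$, then
$$
I(\tau_sv)=I(v)+s,\qquad Q(\tau_sv)=\iint\ln\frac{|x-\bar y+2se_2|}{|x-y|}\,v(x)v(y)\,dx\,dy. \tag{2.6}
$$
Thus raising a nonnegative $v$ strictly increases $Q$. While the support of $\tau_s v$ is compact in $\Pi$,
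$$
\frac d{ds}Q(\tau_sv)=2b(\tau_sv),\qquad\text{where}\quad b(v):=\iint\frac{x_2+y_2}{|x-\bar y|^2}\,v(x)v(y)\,dx\,dy .
$$

**Lemma 1.**

(a) *If $w\ge0$ has mass $1$, vanishes outside a disc of radius $3\ell$, and $I(w)\ge h$, then the disc lies in $\{x_2\ge h/2\}$ and $0<b(w)\le1/h$.*

(b) *If $w\in\mathcal R$ vanishes outside a disc of radius $3\ell$, then $Q(w)\le M+2\,(I(w)/h-1)_+$.*

(c) *If $\Omega\Subset\Pi$, $u\in\mathcal W(\Omega)$ and $I(u)=h$, then $Q(u)\le M$.*

*Proof.* (a) The disc contains the centre of mass, whose height is $I(w)$. So $x_2\ge h-6\ell\ge h/2$ on the disc. There the kernel of $b$ is positive and at most $1/(x_2+y_2)\le1/h$.

(b) Translate $w$ vertically until its impulse is $h$. Raising it increases $Q$. By (a), lowering it keeps it in $\Pi$ and decreases $Q$ at a rate of at most $2/h$.

(c) Let $u_n\rightharpoonup u$ with $u_n\in\mathcal R(\Omega)$, and put $s_n=h-I(u_n)\to0$. For large $n$, the function $\tau_{s_n}u_n$ belongs to $\mathcal R$ and has impulse $h$. These functions converge weakly to $u$, so $Q(u)\le M$. ∎

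## 3. The confinement inequality

**Proposition 2.** *Let $v\in\mathcal R$ satisfy $I(v)\le2h$ and $Q(v)\ge\ln h-2$. There is a disc $D$ of radius $2\ell$ such that the mass $m=\int_{\Pi\setminus D}v$ satisfies*
$$2m\le M-Q(v)+2\,(I(v)/h-1)_+ . \tag{3.1}$$
*Moreover, there is $w\in\mathcal R$ vanishing outside $D$ with*
$$\|w-v\|_1=2m,\qquad I(w)\le I(v)+5hm,\qquad Q(w)\ge Q(v)+12m. \tag{3.2}$$

*Proof.* Let $\mu(x)$ be the mass of $v$ outside $B_\ell(x)$. The quantity $\ln(1/h+1/d)$ is at most $1/d$ for all $d>0$, and at most $\ln(2/\ell)=-(10A+24)$ for $d\ge\ell$. Integrating (2.4) against $v$ and using (2.2) therefore gives
$$\psi_v(x)\le\ln h+4+A-(10A+24)\,\mu(x).$$
In particular,
$$\mu(x)\ge\tfrac12\quad\Longrightarrow\quad\psi_v(x)\le\ln h-4A-8. \tag{3.3}$$

Since $Q(v)$ is an average of $\psi_v$, there is $a\in\Pi$ with $\psi_v(a)\ge\ln h-2$. By (3.3), the disc $B_\ell(a)$ carries more than half the mass. Put $D=B_{2\ell}(a)$. For $x\notin D$, the discs $B_\ell(x)$ and $B_\ell(a)$ are disjoint, so $\mu(x)>\frac12$. Together with $|\nabla\psi_v|\le2A$, this gives
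$$
\psi_v\le\ln h-4A-8\ \text{ on }\Pi\setminus D,\qquad
\psi_v\ge\ln h-4A-2\ \text{ on }\Pi\cap B_2(a). \tag{3.4}
$$
Also $\frac12(a_2-\ell)\le I(v)\le2h$, so $x_2\le4h+\ell+2\le5h$ on $B_2(a)$.

The set $\Pi\cap B_2(a)$ has area at least $2\pi$, while $|\{v>0\}|=\pi$. We can therefore remove $v\mathbf 1_{\Pi\setminus D}$ and place a rearrangement of it in $(\Pi\cap B_2(a))\setminus\{v>0\}$. Call the result $w$. It belongs to $\mathcal R$, vanishes outside $D$, and has the first two properties in (3.2). By (3.4),
$$Q(w)-Q(v)=2\int\psi_v\,(w-v)+Q(w-v)\ge12m .$$
On the other hand, Lemma 1(b) gives
$$Q(w)\le M+2\,(I(v)/h-1)_++10m.$$
Comparing the two bounds proves (3.1). ∎

For a maximizer the right side of (3.1) is zero. Hence
$$\text{every }\zeta\in\Gamma\text{ vanishes a.e. outside a disc of radius }2\ell. \tag{3.5}$$

## 4. First variation and compactness

**Proposition 3.** *Let $B\Subset\Pi$ be a disc of radius $3\ell$. Let $\zeta\in\mathcal W(B)$ satisfy $I(\zeta)=h$ and $Q(\zeta)\ge M$, and put $\Psi=\psi_\zeta-b(\zeta)x_2$. Then $\zeta\in\Gamma$. Moreover, $\zeta=f(\Psi)$ a.e. in $\Pi$ for a nondecreasing $f:\mathbb R\to[0,\infty]$ that vanishes on $(-\infty,1]$.*

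*Proof.* By (2.1), $\psi_\zeta\ge\ln h-1$ at some point of $B$. We have $|\nabla\psi_\zeta|\le2A$, and Lemma 1(a) gives $0<b(\zeta)x_2\le(h+6\ell)/h\le2$ on $B$. Hence
$$\Psi\ge\ln h-3-12A\ell>1\quad\text{on }B.$$
So the open set $\Omega=\{x\in\Pi:\Psi>1\}$ contains $B$. Since $\Psi\le\psi_\zeta$, and $\psi_\zeta$ vanishes on $\partial\Pi$ and at infinity, we have $\Omega\Subset\Pi$.

*Step 1: the first variation.* Let $w\in\mathcal R(\Omega)$, $\beta=I(w)-h$ and $u_t=\zeta+t(w-\zeta)$. By (T1), $u_t\in\mathcal W(\Omega)$ for $0\le t\le1$. The translate $\tau_{-t\beta}u_t$ has impulse $h$. For small $t\ge0$, Lemma 1(c) on $\Omega-t\beta e_2$ gives
$$Q(\tau_{-t\beta}u_t)\le M\le Q(\zeta).$$
Differentiating at $t=0$ by (2.6) yields $2\int\psi_\zeta(w-\zeta)-2\beta\,b(\zeta)\le0$. In other words,
$$\int\Psi w\le\int\Psi\zeta\qquad\text{for all }w\in\mathcal R(\Omega). \tag{4.1}$$

*Step 2: identification of $\zeta$.* Write $\Psi=\Psi^\#\circ\sigma$ on $\Omega$ as in (T2), and take $w=\rho^\#\circ\sigma\in\mathcal R(\Omega)$. Up to a null set, $S_t=\{x\in\Omega:\Psi>t\}$ equals $\{\sigma<|S_t|\}$. By (2.2),
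$$\int_{S_t}\zeta\le\int_0^{|S_t|}\rho^\#=\int_{S_t}w .$$
Integrating over $t>0$ gives the reverse of (4.1). So equality holds for almost every $t>0$, and by right-continuity for every $t>0$. Thus $\Psi$ has the same distribution under the measures $\zeta\,dx$ and $w\,dx$.

On each level set of $\Psi\in W^{2,p}_{\rm loc}$ we have $2\pi\zeta=-\Delta\Psi=0$ a.e. Hence $w$ also vanishes a.e. on each level set.

Define $f(t)=\rho^\#(|S_t|)$. This function is nondecreasing, and it vanishes for $t\le1$ because $|\Omega|>\pi$. We claim that $w=f(\Psi)$ a.e. in $\Pi$.

* Outside $\Omega$, both sides vanish.
* If a level set $\Omega\cap\{\Psi=t\}$ has positive measure, then $w=0$ there. So $\rho^\#$ vanishes on an interval with left endpoint $|S_t|$, and $f(t)=0$ as well.
* In $\Omega$, off these countably many level sets, $\sigma(x)=|S_{\Psi(x)}|$ a.e., which is the claim.

Equality of the distributions now gives
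$$\int\zeta w=\int\zeta f(\Psi)=\int wf(\Psi)=\|\rho\|_2^2 .$$
Therefore $\|\zeta-w\|_2^2=\|\zeta\|_2^2-\|\rho\|_2^2\le0$ by (2.2). So $\zeta=w\in\mathcal R$, and $\zeta\in\Gamma$. ∎

**Proposition 4.** *Let $v_n\in\mathcal R$ satisfy $\limsup I(v_n)\le h$ and $\liminf Q(v_n)\ge M$. After horizontal translations, a subsequence converges in $L^1$ to an element of $\Gamma$.*

*Proof.* For large $n$, Proposition 2 gives $w_n\in\mathcal R$ vanishing outside discs of radius $2\ell$, with
$$\|w_n-v_n\|_1\to0,\qquad\limsup I(w_n)\le h,\qquad\liminf Q(w_n)\ge M.$$
The discs stay at bounded height because $I(w_n)$ is bounded. Translate horizontally and pass to a subsequence, so that they all lie in one disc $B$ of radius $3\ell$ and $w_n\rightharpoonup\zeta\in\mathcal W(B\cap\Pi)$. Then $I(\zeta)\le h$ and $Q(\zeta)\ge M$.

If $s=h-I(\zeta)$ were positive, then $Q(\tau_s\zeta)>M$, contradicting Lemma 1(c). So $I(\zeta)=h$, and $B\Subset\Pi$ by Lemma 1(a). Proposition 3 gives $\zeta\in\Gamma$. In particular $\|w_n\|_p=\|\zeta\|_p$. Hence $w_n\to\zeta$ strongly in $L^p(B)$, and so in $L^1$. ∎

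## 5. Existence, structure and asymptotics

**Items (1) and (6).** Proposition 4, applied to a maximizing sequence, gives (1). Statement (3.5) gives (6) with $C=4\ell r$.

**Item (2).** The support is bounded by (3.5). Symmetrizing each slice $\zeta(\cdot,x_2)$ preserves both $\mathcal R$ and $I$. For fixed $x_2\ne y_2$, the kernel
$$g(x,y)=\tfrac12\ln\Big(1+\frac{4x_2y_2}{|x-y|^2}\Big)$$
is positive, bounded and strictly decreasing in $|x_1-y_1|$. Since $\zeta$ is a maximizer, equality holds in (T3), with $d=1$, for almost every pair of slices. Almost all nonzero slices are therefore symmetric decreasing about one common point.

**Item (3).** By (3.5) and Lemma 1(a), Proposition 3 applies to every $\zeta\in\Gamma$. This gives (3) with the positive multiplier $b(\zeta)/2\pi$. In the original variables the multiplier is
$$\lambda_\zeta=\frac{\kappa}{r\varepsilon}\cdot\frac{b(\zeta)}{2\pi}=\frac{\kappa^2}{2\pi i_0}\,h\,b(\zeta). \tag{5.1}$$

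**Item (4).** Let $F_k$ be a primitive of $\min(f,k)$. The field
$$\nabla^\perp F_k(\Psi)=\min(\zeta,k)\,\nabla^\perp\Psi$$
is divergence-free. Letting $k\to\infty$ gives $\operatorname{div}(\zeta\nabla^\perp\Psi)=0$. This is the vorticity equation for $\zeta(x_1-b(\zeta)t/2\pi,x_2)$. Horizontal translation is continuous in $L^1\cap L^p$ and preserves $E$ and $I$, so this solution is $L^p$-regular.

The same computation shows that the multiplier in (3) is unique. Two different values would give $\partial_1\zeta=0$, which is impossible.

**Item (7).** Under the probability measure $\zeta(x)\zeta(y)\,dx\,dy$, the vector $z=x-\bar y$ has mean $2he_2$. By (3.5) it lies within $8\ell$ of that mean. Expand $z_2/|z|^2$ and $\ln|z|$ about $2he_2$. The linear terms have mean zero, so
$$
b(\zeta)=\frac1{2h}+O(\ell^2h^{-3}),\qquad
\iint\ln|x-\bar y|\,\zeta(x)\zeta(y)\,dx\,dy=\ln(2h)+O(\ell^2h^{-2}), \tag{5.2}
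$$
with absolute implied constants. By (5.1), $\lambda_\zeta=\kappa^2/(4\pi i_0)+O(\varepsilon^2)$, uniformly in $\zeta$.

**Item (8).** Let $h_n\to\infty$, and let $\zeta_n$ be maximizers with impulse $h_n$ and $\int x_1\zeta_n=0$. Put $\nu_n=\zeta_n(\cdot+h_ne_2)$. It suffices to show that every such sequence $\nu_n$ has a subsequence converging to $\rho$ in $L^p$.

Each $\nu_n$ has centre of mass $0$ and belongs to $\mathcal R(B_{4\ell}(0))$. Pass to a subsequence with weak limit $\nu$, which also has centre of mass $0$. Set
$$N(u)=-\iint\ln|x-y|\,u(x)u(y)\,dx\,dy .$$
The second expansion in (5.2) also holds for the competitor $\rho(\cdot-h_ne_2)$. Maximality therefore gives $N(\nu_n)\ge N(\rho)-o(1)$. Like $Q$, the functional $N$ is weakly continuous here, so $N(\nu)\ge N(\rho)$.

Write $m_u(s)=\int_{B_s(0)}u$. The mean of $\ln|x-y|$ over the circle $|y|=t$ is $\ln\max(|x|,t)$. Hence $N(u)=-\int_0^\infty\ln s\;d\big(m_u(s)^2\big)$ for radial $u$. Integration by parts gives
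$$N(\rho)-N(\nu^*)=\int_0^\infty\big(m_\rho(s)^2-m_{\nu^*}(s)^2\big)\frac{ds}s ,$$
and $m_{\nu^*}\le m_\rho$ by (2.2). Thus $N(\nu^*)\le N(\rho)$, with equality only if $\nu^*=\rho$.

Now apply (T3) with a kernel equal to $\ln(9\ell/|z|)$ for $|z|\le8\ell$. We obtain
$$N(\rho)\le N(\nu)\le N(\nu^*)\le N(\rho).$$
Equality holds throughout, so $\nu$ is a translate of $\nu^*=\rho$. Its centre of mass is $0$, so $\nu=\rho$. Since $\|\nu_n\|_p=\|\rho\|_p$, the convergence is strong.

## 6. Stability

We first record a standard consequence of (T4).

**Lemma 5.** *Let $\omega$ be an $L^p$-regular solution, $\zeta\in\mathcal R$ and $t\ge0$. Then $\omega(t)$ is equimeasurable with $\omega(0)$, and there is $z\in\mathcal R$ with $\|z-\omega(t)\|_1=\|\zeta-\omega(0)\|_1$.*

*Proof.* Let $U$ be the velocity on $\mathbb R^2$ generated by the odd extension of $\omega$. It satisfies the hypotheses of (T4), by (2.3) and because $\omega\in C([0,\infty);L^2)$. Since $U_2=0$ on $\partial\Pi$, Hardy's inequality gives $\|U_2/x_2\|_2\le2\|\nabla U\|_2$.

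If $\xi\in L^\infty_{\rm loc}([0,\infty);L^2)$ solves the transport equation in $\Pi$, then $\xi\mathbf 1_\Pi$ solves it in $\mathbb R^2$. To see this, multiply a test function $\varphi$ by $\chi(x_2/s)$, where $\chi$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. The additional term is at most
$$C\iint_{0<x_2<2s}|\varphi\,\xi|\,\frac{|U_2|}{x_2}\,dx\,dt,$$
which tends to $0$ with $s$.

Thus (T4) applies to $\omega$, which proves the first claim. Let $\xi$ be the solution with datum $\zeta$. Uniqueness gives $\xi=\xi\mathbf 1_\Pi$, so $z=\xi(t)$ belongs to $\mathcal R$. Applying (T4) to $\xi-\omega$ gives the equality of norms. ∎

**Item (5).** Suppose (5) fails. Then there are $\eta>0$, $L^p$-regular solutions $\omega_n$ with $\omega_n(0)\ge0$, maximizers $\zeta_n\in\Gamma$ and times $t_n$ such that
$$\|\omega_n(0)-\zeta_n\|_{\mathfrak X}\le n^{-2},\qquad\operatorname{dist}_{\mathfrak X}(\theta_n,\Gamma)\ge\eta,\qquad\text{where }\theta_n=\omega_n(t_n).$$
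By Lemma 5, the conservation laws and (2.5),
$$\theta_n\ge0,\qquad\|\theta_n\|_p\to\|\rho\|_p,\qquad I(\theta_n)\to h,\qquad Q(\theta_n)\to M. \tag{6.1}$$
Lemma 5 also gives $z_n\in\mathcal R$ with $\|z_n-\theta_n\|_1\le n^{-2}$.

The impulse of $z_n$ is not controlled, but a truncation repairs this. The mass of $z_n$ above height $n$ is at most $n^{-2}+I(\theta_n)/n$, which tends to $0$. Remove this part and place a rearrangement of it in $\{0<x_2<1\}\setminus\{z_n>0\}$. The resulting $v_n\in\mathcal R$ satisfies
$$\|v_n-\theta_n\|_1\to0,\qquad I(v_n)\le I(\theta_n)+n\cdot n^{-2}+o(1)=h+o(1).$$
By (2.5) and (6.1), $Q(v_n)\to M$.

Apply Proposition 4 to $v_n$. After horizontal translations and passage to a subsequence, $\theta_n\to\zeta\in\Gamma$ in $L^1$ and almost everywhere. By (6.1), $\|\theta_n\|_p\to\|\zeta\|_p$ and $\int x_2\theta_n\to\int x_2\zeta$. The Riesz–Scheffé lemma then gives
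$$\|\theta_n-\zeta\|_1+\|\theta_n-\zeta\|_p+\int x_2|\theta_n-\zeta|\to0 .$$
Since $\Gamma$ is invariant under horizontal translations, this contradicts $\operatorname{dist}_{\mathfrak X}(\theta_n,\Gamma)\ge\eta$. The theorem is proved. ∎
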